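\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Pj}{\mathbb P}
\newcommand{\W}{\mathcal W}\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}\newcommand{\X}{\mathcal X}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\stat}[1]{\medskip\noindent{\sc #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\newcommand{\pf}{\medskip{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\large\bf MEROMORPHIC EXTENSION OF CR MEROMORPHIC\\ MAPPINGS BY DOUBLY COVERED DISCS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} Let $M\subset\C^{m+n}$ be a generic submanifold of class $C^{2,\alpha}$ which is minimal at every point, or a globally minimal hypersurface of that class. We give a short proof of the theorem of Merker and Porten that all CR meromorphic mappings on $M$ extend meromorphically to one wedge attached to $M$. If a small attached disc $A$ has defect zero, the disc $A(\zeta^2)$ can be deformed so that an interior point stays fixed while any boundary point moves freely. Every point of a wedge therefore lies on a disc whose boundary misses the indeterminacy set, and the continuity principle applies directly.
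\end{quote}

On a generic manifold $M$ with a single CR orbit, CR functions extend holomorphically to a wedge, by the work of Tr\'epreau, Tumanov, J\"oricke and Merker. The CR meromorphic mappings of Harvey and Lawson \cite{HL} are harder to extend because they have indeterminacy points. Sarkis \cite{Sa} showed that such a mapping $f$ is locally a CR function away from a small set $\Sigma_f$. This reduces its extension to the removal of $\Sigma_f$. For hypersurfaces, suitable removal theorems are due to J\"oricke \cite{Jo1} and to Chirka and Stout \cite{CS}.

Merker and Porten \cite[Theorem 4.1]{MP1} obtained a wedge independent of $f$ in three cases: $M$ is a globally minimal $C^{2,\alpha}$ hypersurface; $M$ is $C^{2,\alpha}$ and everywhere minimal, and the scar of $\Sigma_f$ is small; $M$ is real analytic and everywhere minimal. They later dropped the condition on the scar \cite{MP3}. Both proofs remove the regular part of $\Sigma_f$ by a separate theorem \cite{MP2}. For the scar, they select an extremal singular point and extend to a wedge minus a singular union of discs. They must then remove that union, by separate analyticity in \cite{MP1} and by Globevnik's deformations of discs in \cite{MP3}.

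We prove the theorem in all these cases without creating a singular set in the wedge, and we treat the regular part and the scar together. The closest earlier argument is that of Dinh and Sarkis \cite{DS}. They used discs with a prescribed center whose boundaries move freely, and built them by computing on the osculating quadric, for $M$ of class $C^4$ with a Levi cone of nonempty interior. Our main observation, Lemma 4.1, is that the double cover of {\it any} small disc of defect zero has this property. Defect zero alone does not suffice, as an example of Rossi \cite{Ro} shows.

The model for this step, and the term ``very free'', come from the theory of rational curves \cite[II.3]{Ko}. Multiple covers of discs also occur in \cite{DS} and in proofs of Tumanov's theorem. Deforming $M$ into a wedge is a device taken from \cite{Tu2,Me,MP1}. We quote only classical results, none of which involves a singular set: wedge extension of bounded CR functions with the edge-of-the-wedge theorem, the existence of discs of defect zero, and the continuity principle. The main theorem is stated in Section 3.

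\sect{1. Scarred manifolds and thin sets.} Throughout, $M\subset\C^N$ is a connected generic submanifold of class $C^{2,\alpha}$, $0<\alpha<1$, of CR dimension $m\ge1$ and codimension $n\ge1$. Thus $N=m+n$ and $d:=\dim M=2m+n$. We write $\Delta$ for the unit disc and $\mathcal H^e$ for Hausdorff measure.

A closed subset $Z$ of a manifold is {\it scarred} of dimension $e$ if, outside a closed $\mathcal H^e$-null set called the scar, it is an oriented $e$-dimensional $C^1$ submanifold of locally finite volume.

\stat{1.1. Lemma.} {\it Let $Z$ be scarred of dimension $e$, let $K$ be closed and nowhere dense in $Z$, and let $h$ be a $C^1$ map from the ambient manifold to an $e$-manifold. Then $h(K)$ is meagre.}

\pf The scar and the critical set of $h$ on the regular part have $\sigma$-compact images of measure zero. These images are meagre. On the rest of $Z$, the map $h$ is a local homeomorphism. \eop

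\stat{1.2. Definition.} A closed set $E\subset M$ is {\it thin} if $\sigma(\Phi^{-1}(E))$ is meagre whenever $\Phi:P\to M$ is a $C^1$ submersion, $\dim P=l+2$, and $\sigma$ is a $C^1$ map from $P$ to an $l$-manifold.

\medskip
Closed subsets of thin sets are thin. Since $\Phi^{-1}(E)$ is locally $E\times\R^{l+2-d}$, closed sets with $\mathcal H^{d-2}(E)=0$ are thin.

\stat{1.3. Lemma.} {\it Let $E$ be thin and let $\mathcal P$ be a connected $C^1$ Banach manifold. Let $\Phi:\mathcal P\times b\Delta\to M$ be a $C^1$ map such that every $\Phi(\cdot,\tau)$ is a submersion. Then $\mathcal P^*=\{a:\Phi(a,b\Delta)\cap E=\emptyset\}$ is open, dense and connected.}

\pf Openness is clear, and it suffices to prove the rest when $\mathcal P$ is a ball in a Banach space. Let $a,a'\in\mathcal P$. By compactness there is a finite-dimensional subspace $L$ such that
$$(s,t,\tau)\longmapsto\Phi(a+t(a'-a)+s,\tau)$$
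is a submersion for $s\in L$ small, $t$ near $[0,1]$ and $\tau\in b\Delta$. Definition 1.2, with $\sigma=s$, gives arbitrarily small $s$ such that $[a+s,a'+s]\subset\mathcal P^*$. This proves density. If $a,a'$ belong to the open set $\mathcal P^*$, it also joins them there. \eop

Taking $\Phi(a,\tau)=a$, we see that a thin set is nowhere dense and disconnects no connected open subset of $M$.

\sect{2. CR meromorphic mappings.} Let $Y\subset\Pj^k$ be a projective manifold.

\stat{2.1. Definition.} (\cite{HL,Sa}). A $C^1$ map $f:\mathcal D_f\to Y$, defined on a dense open subset of $M$, is {\it CR meromorphic} if the closure $\Gamma_f$ of its graph in $M\times Y$ is scarred of dimension $d$, has CR dimension $m$ off the scar, and is closed as a current.

\medskip
For a hyperplane $H=\{\ell=0\}$ in $\Pj^k$, let $\Lambda_H$ be the set of $q\in M$ over which the fiber of $\Gamma_f$ meets $H$. The set of pairs $(q,H)$ with $q\in\Lambda_H$ is closed. Put $\Sigma_f=\bigcap_H\Lambda_H$. This closed set misses $\mathcal D_f$, and for $Y=\Pj^1$ it is the usual indeterminacy set. The next two lemmas are variants of results of Sarkis \cite{Sa}.

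\stat{2.2. Lemma.} {\it Let $K\subset M$ be closed and nowhere dense, and let $\Phi,\sigma$ be as in 1.2. Then the set of pairs $(\sigma(s),H)$ with $\Phi(s)\in K\cap\Lambda_H$ is meagre. In particular, $\Sigma_f$ is thin.}

\pf The set $Z=\{(s,y,H):(\Phi(s),y)\in\Gamma_f,\ y\in H\}$ is locally the product of $\Gamma_f$ with a Euclidean space of dimension $(l+2-d)+(2k-2)$. So it is locally scarred of dimension $l+2k$. The graph of $f$ over $\mathcal D_f\setminus K$ is dense in $\Gamma_f$, so the part of $Z$ where $\Phi(s)\in K$ is nowhere dense. Apply Lemma 1.1 to $(s,y,H)\mapsto(\sigma(s),H)$.

For $K=\Sigma_f$ there is no condition on $H$. Hence the $\sigma$-compact set $\sigma(\Phi^{-1}(\Sigma_f))$ has no interior, and is meagre. \eop

\stat{2.3. Lemma.} {\it The affine coordinates $f/\ell(f)$ are restrictions to $\mathcal D_f\setminus\Lambda_H$ of the components of a locally bounded CR map $g_H:M\setminus\Lambda_H\to\C^{k+1}$.}

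\pf The projection ${\rm pr}:\Gamma_f\to M$ is proper and onto. The scar and the critical set project to a closed null set, over whose complement ${\rm pr}$ is a covering. It has one sheet, because $\mathcal D_f$ is dense. This defines $f$, hence $g_H$, almost everywhere, and $g_H$ is locally bounded off $\Lambda_H$.

On an oriented ball $U\subset M\setminus\Lambda_H$ we have ${\rm pr}_*[\Gamma_f]=\epsilon[U]$, with $\epsilon=\pm1$ almost everywhere. This current is closed, so $\epsilon$ is constant. Let $u$ be a component of $y/\ell(y)$, and let $\varphi$ be a test form of type $(N,m-1)$ whose support meets $M$ inside $U$. Then
$$\epsilon\int_U(u\circ f)\,\bar\partial\varphi=\int_{\Gamma_f}u\,d\varphi=-\int_{\Gamma_f}du\wedge\varphi=0.$$
The last integral vanishes because $du\wedge\varphi$ has type $(N+1,m-1)$, while each tangent space of $\Gamma_f$ spans a complex space of dimension $d-m=N$. \eop

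\sect{3. Local extension of CR meromorphic mappings.} A {\it CR curve} is a piecewise $C^1$ curve tangent to $T^cM$. The {\it orbit} of a point is the set reached from it by CR curves, and $M$ is {\it globally minimal} if it is one orbit. It is {\it minimal at} $p$ if no submanifold of $M$ of smaller dimension and of CR dimension $m$ passes through $p$. In that case the orbit of $p$ in any neighborhood is open. Our hypothesis is
\begin{equation}
\text{$M$ is minimal at every point, or is a globally minimal hypersurface.}\tag{H}
\end{equation}
In the second case $M$ is not Levi flat, by the Frobenius theorem. So it contains a nonempty open set of minimal points.

\step{Wedges.} Fix a $C^{2,\alpha}$ subbundle $\nu\subset M\times\C^N$ complementary to $TM$, with projection $\pi$. The map $(q,x)\mapsto q+x$ identifies a fiberwise convex neighborhood of the zero section with a neighborhood of $M$. Wedges are always intersected with this neighborhood.

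A {\it cone} will be an open convex set with $0$ in its closure. It is stable under multiplication by $t\in(0,1]$. A {\it wedge over} an open set $U\subset M$ is an open subset of $\nu|_U$ all of whose fibers are cones. A fiber may contain $0$. For example, a continuous section $v$ and a positive continuous function $\varepsilon$ give the wedge
$$\W(v,\varepsilon)=\{t(v(q)+x):\ q\in U,\ x\in\nu_q,\ |x|<\varepsilon(q),\ 0<t<\varepsilon(q)\}.$$
By a partition of unity, every wedge over $U$ has a $C^{2,\alpha}$ section. For connected $U$ it is therefore a wedge attached to $U$ in the sense of \cite{MP1}. Conversely, every wedge attached to $U$ contains some $\W(v,\varepsilon)$.

For a locally bounded CR function $g$, let $C_q(g)$ be the set of $v\in\nu_q$ with the following property: near $q$, $g$ is the boundary value of a bounded holomorphic function $\widehat g$ on a wedge which contains $tv$ for small $t>0$. The union of the sets $C_q(g)$ is open in $\nu$.

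\stat{Theorem.} (\cite{Ay,Tu1,Tr,Tu2,Jo2,Me}; see \cite[Part V]{MP4}). {\it Consider locally bounded CR functions $g$ on an open set $U\subset M$.

{\rm(a)} Each $C_q(g)$ is convex (edge of the wedge).

{\rm(b)} If the orbit of $q$ in $U$ is open, some $v$ belongs to $C_q(g)$ for all $g$.

{\rm(c)} In a narrower wedge, the upper limit of $|\widehat g|$ at a point of the edge is at most the essential upper limit of $|g|$ there. In particular, $\widehat g$ tends to $g$ where $g$ is continuous. A holomorphic function on a connected wedge which tends to $0$ on an open piece of the edge vanishes.}

\medskip
The main theorem is the following.

\stat{3.1. Theorem.} {\it Under {\rm(H)} there is a wedge $\W_0$ over $M$, depending only on $M$, to which every CR meromorphic mapping $f$ extends meromorphically. Precisely, there is a meromorphic map $F:\W\to Y$ on a wedge $\W\supset\W_0$ over $M$ which is holomorphic, with boundary values $f$, on a subwedge over $M\setminus\Sigma_f$. Moreover, $\Sigma_f$ is $\W$-removable.}

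\medskip
This contains cases (i), (ii) and (iii) of \cite[Theorem 4.1]{MP1}. As there, $F$ is the continuation of the extension that exists off $\Sigma_f$. The meaning of $\W$-removability is the holomorphic case of the next statement, which is proved in Section 4.

\stat{3.2. Theorem.} {\it Under {\rm(H)} there is a wedge $\W_0$ over $M$ with the following property. Let $E$ be thin and let $\W_1$ be a wedge over $M\setminus E$. Then there is a wedge $\W\supset\W_0$ over $M$ such that $\W\cap\W_1$ is a wedge over $M\setminus E$, and every meromorphic map $\W_1\to\Pj^k$ agrees on $\W\cap\W_1$ with a meromorphic map $\W\to\Pj^k$. The same holds for holomorphic functions.}

\medskip
To apply it, we must first extend $f$ off $\Sigma_f$. The next lemma has content only for hypersurfaces, where we need a fixed affine chart along a whole CR curve. For a finite tuple ${\bf H}=(H_j)$ of hyperplanes, put $\Lambda_{\bf H}=\bigcup\Lambda_{H_j}$.

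\stat{3.3. Lemma.} {\it Assume {\rm(H)}. Let $\mathcal T$ be a nonempty open set of tuples such that $q\notin\Lambda_{\bf H}$ for all ${\bf H}\in\mathcal T$. Then for some ${\bf H}\in\mathcal T$ the orbit of $q$ in $M\setminus\Lambda_{\bf H}$ is open.}

\pf If $q$ is minimal, any tuple will do. Suppose $n=1$, and let $R$ be the union of these orbits for ${\bf H}\in\mathcal T$. Locally, choose a complex linear map $w$ to $\C^m$ which is an isomorphism on each $T^cM$. Call {\it ray} a short CR curve whose $w$-projection is a segment.

A point $q'\in R$ is joined to $q$ by a CR curve which misses $\Lambda_{\bf H}$ for all ${\bf H}$ in a nonempty open set $\mathcal T'\subset\mathcal T$. The rays from $q'$ fill a compact graph $K$ over a ball of $\C^m$, and $K$ is nowhere dense in $M$. Apply Lemma 2.2 with $\Phi$ the inclusion of the part of the chart where $w\ne w(q')$, and with
$$\sigma=\frac{w-w(q')}{|w-w(q')|}\in S^{2m-1}=S^{d-2}.$$
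It shows that the pairs consisting of a direction and a tuple ${\bf H}\in\mathcal T'$ for which the ray meets $\Lambda_{\bf H}$ form a meagre set. So the rays from $q'$ lie in $R$ for a dense set of directions.

Hence $\overline R$ contains all rays issuing from its points. CR curves are limits of broken rays, so $\overline R=M$. Therefore $R$ contains a minimal point, and the corresponding orbit is open. \eop

\stat{3.4. Proposition.} {\it Under {\rm(H)}, $f$ is the boundary value of a holomorphic map $F_1:\W_1\to Y$ on a wedge over $M\setminus\Sigma_f$.}

\pf Write $C_q(g_H)$ for the intersection of the sets $C_q$ of the components of $g_H$. We claim that the sets $C_q(g_{H_j})$ have a common point if $q\notin\Lambda_{\bf H}$. By Lemma 3.3 and (b), this holds for some hyperplanes $H'_j=\{\ell'_j=0\}$ such that $|\ell_j/\ell'_j-1|<1/2$ on the fiber of $\Gamma_f$ over $q$. By (c), $|\ell_j(\widehat g_{H'_j})-1|<2/3$ near $q$. So $\widehat g_{H'_j}/\ell_j(\widehat g_{H'_j})$ is a bounded extension of $g_{H_j}$, which proves the claim.

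Cover $M\setminus\Sigma_f$ by a locally finite family of open sets $U_j$ with $\overline{U_j}\cap\Lambda_{H_j}=\emptyset$. The sets $\bigcap_{j:\,q\in\overline{U_j}}C_q(g_{H_j})$ are nonempty and convex, and their union is open in $\nu$. A partition of unity gives a continuous section $v$ of this union. For $\varepsilon$ small enough, the local extensions are defined on $\W_1=\W(v,\varepsilon)$. By (c), they agree as maps to $\Pj^k$ and take values in $Y$. \eop

{\it Proof of Theorem 3.1.} By Lemma 2.2, Theorem 3.2 applies to $E=\Sigma_f$ and to $F_1$. The extension takes values in $Y$ because $\W$ is connected. \eop

\sect{4. Removable singularities.} We prove Theorem 3.2 in five steps. Let $\X$ be the sheaf space over $\C^N$ of germs of meromorphic maps to $\Pj^k$, or of holomorphic functions. Let $\delta:\X\to(0,\infty]$ be the radius of the largest ball, centered at the base point, to which a germ extends.

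\stat{Theorem.} ({\sc Levi, Oka}; see \cite{JP,Iv}). {\it The components of $\X$ are pseudoconvex. Hence, if $\widetilde A:\overline\Delta\to\X$ is continuous, and holomorphic in $\Delta$, then $\delta\circ\widetilde A$ attains its minimum on $b\Delta$.}

\medskip
A {\it lift} over a subset of $\nu$ is a continuous map to $\X$ which sends $(q,x)$ to a germ at $q+x$. Sections $\psi$ of $\nu$ will be of class $C^{2,\alpha}$, with the topology of $C^{2,\alpha}$ convergence on compact sets. We write $M_\psi=\psi(M)$.

\step{Step one: Small discs.} Fix $p\in M$ and $0<\beta<\alpha$. A trivialization of $\nu$ gives coordinates $(\pi,\rho)\in M\times\R^n$ near $p$, and $\rho_\psi=\rho-\psi\circ\pi$ defines $M_\psi$. Choose complex affine coordinates $(w,z)\in\C^m\times\C^n$, centered at $p$, with $d\rho(p)=\re dz$. A {\it disc} is a map $A=(A_w,A_z)\in C^{1,\beta}(\overline\Delta,\C^N)$ holomorphic in $\Delta$. The map
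$$(A,\psi)\longmapsto\bigl(A_w,\ \im A_z(1),\ \rho_\psi\circ A|_{b\Delta}\bigr)$$
is of class $C^1$, and its differential in $A$ at $(0,0)$ is an isomorphism by Privalov's theorem. So for small $\psi$, the small discs attached to $M_\psi$ form a connected $C^1$ Banach manifold $\M_\psi$. It is parametrized by $(A_w,\im A_z(1))$ in a fixed ball, with $C^1$ dependence on $\psi$, and it contains the constant discs in $M_\psi$ near $p$. Its tangent space at $A$ is
$$T_A=\{\text{discs }V:\ V(\tau)\in T_{A(\tau)}M_\psi\text{ for all }\tau\in b\Delta\}.$$
After shrinking, each evaluation $A\mapsto A(\tau)\in M_\psi$, $\tau\in b\Delta$, is a submersion, because this holds at $(0,0)$.

A disc $A\in\M_\psi$ has {\it defect zero} if there is no nonzero $c\in C^{1,\beta}(b\Delta,\R^n)$ such that $c\,\partial\rho_\psi(A)$ extends holomorphically to $\Delta$.

\stat{Theorem.} ({\sc Tumanov} \cite{Tu1}; see also \cite{BRT,MP4}). {\it If $M$ is minimal at $p$, there are arbitrarily small discs $A\in\M_0$ of defect zero with $A(1)=p$.}

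\step{Step two: The double cover.} Call $A\in\M_\psi$ {\it very free} if, for every $\tau\in b\Delta$, the map
$$T_A\ni V\longmapsto(V(0),V(\tau))\in\C^N\times T_{A(\tau)}M_\psi$$
is onto. This is an open condition on $(A,\psi)$.

\stat{4.1. Lemma.} {\it If $A$ and $\psi$ are small enough and $A\in\M_\psi$ has defect zero, then $B(\zeta)=A(\zeta^2)$ is very free.}

\pf We first recall why $V\mapsto V(0)$ maps $T_A$ onto $\C^N$ (compare \cite{Tu1,Tra}). Write $2\partial\rho_\psi(A)=a_w\,dw+a_z\,dz$ on $b\Delta$. There is a holomorphic matrix $Q$, close to $I$, such that $G=Qa_z^{-1}$ is real on $b\Delta$. Indeed, $a_z$ is close to $I$, and the linear map $Q\mapsto(\im(Qa_z^{-1}),\re Q(0))$ is an isomorphism when $a_z=I$. Now $V\in T_A$ means that
$$\re(QV_z)=-\re(Ga_wV_w)\quad\text{on }b\Delta,$$
so $V_w$ and $\im(QV_z)(0)$ can be prescribed freely. Suppose that the functional $\re\bigl(\lambda V_w(0)+c\,(QV_z)(0)\bigr)$ vanishes on $T_A$. Then $c$ is real, and
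$$\lambda V_w(0)=\frac1{2\pi}\int_0^{2\pi}cGa_wV_w\,d\theta\quad\text{for all }V_w.$$
Thus $cGa_w$ extends holomorphically, and so does $cGa_z=cQ$. Defect zero gives $c=0$, and then $\lambda=0$.

Since $T_B$ contains $V(\zeta^2)$ for $V\in T_A$, evaluation at $0$ is also onto for $B$. Given $\tau\in b\Delta$ and $\xi\in T_{B(\tau)}M_\psi$, choose $V_1,V_2\in T_A$ with $V_1(\tau^2)=\xi$ and $V_2(0)=-iV_1(0)$. Put
$$V(\zeta)=\frac12\Bigl(\frac\zeta\tau+\frac\tau\zeta\Bigr)V_1(\zeta^2)+\frac i2\Bigl(\frac\zeta\tau-\frac\tau\zeta\Bigr)V_2(\zeta^2).$$
The poles at $0$ cancel, and both coefficients are real on $b\Delta$. Hence $V\in T_B$. As $V$ is odd, $V(0)=0$, and clearly $V(\tau)=\xi$. \eop

\step{Step three: Filling a wedge.} We now show that one very free disc yields a whole wedge, uniformly in $E$ and under small deformations of $M$.

\stat{4.2. Proposition.} {\it Suppose that $\M_{\psi_0}$ contains a very free disc $B$ with $\pi(B(1))=p$. Then there are a neighborhood $U$ of $p$, a cone $C\subset\R^n$ and a convex open neighborhood $\N$ of $\psi_0$ such that:

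\smallskip\noindent
$(*)$ for all $\psi\in\N$ and all thin $E$, every lift over $\psi(M\setminus E)$ extends to a lift over $\psi(M\setminus E)\cup\{\psi(q)+x:q\in U,\ x\in C\}$.}

\pf For $A\in\M_\psi$ and $0<r<1$, put
$$\Theta_r(A)=\Bigl(\pi(A(r)),\ \frac{\rho_\psi(A(r))}{1-r}\Bigr)\in M\times\R^n.$$
The second component is the mean of $-d\rho_\psi(A)A'$ over $[r,1]$. So $\Theta_r$ and its differential in $A$ are continuous in $(A,r,\psi)$ up to $r=1$.

The map $\Theta_1$ is a submersion at $B$. Indeed, its first component is one. If $V\in T_B$ has $V(0)=0$ and $V(1)=\xi$, then $i(\zeta-1/\zeta)V\in T_B$ vanishes at $1$ with derivative $2i\xi$. Here $\xi\in T_{B(1)}M_{\psi_0}$ is arbitrary, so the vectors $2i\xi$ span the normal space, by genericity.

Write $\Theta_1(B)=(p,x_0)$. By the inverse function theorem with parameters, we can complete $\Theta_r=(q,x)$ to $C^1$ coordinates $(q,x,s)\in U'\times D\times\mathcal B$ on an open set of very free discs in $\M_\psi$. Here $U'$ is a neighborhood of $p$, $D$ is a ball centered at $x_0$, and $\mathcal B$ is a ball in a Banach space. This holds for $r_0<r\le1$ and $\psi$ in a neighborhood $\N$ of $\psi_0$, and the disc $A_{q,x,s,r}$ with these coordinates depends continuously on all variables. Take $U\Subset U'$ and
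$$C=\{(1-r)x:\ x\in D,\ r_0<r<1\}.$$

Now fix $\psi\in\N$, a thin set $E$ and a lift $F$ over $\psi(M\setminus E)$. Let $\M^*\subset\M_\psi$ be the set of discs whose boundary misses $\psi(E)$. By Lemma 1.3 it is open, dense and connected. Say that $A\in\M^*$ lifts if $F\circ A|_{b\Delta}$ extends to a continuous map $\widetilde A:\overline\Delta\to\X$ above $A$. For all discs near a given one, $\delta$ has a common positive lower bound on the boundary, hence on $\widetilde A(\overline\Delta)$ when $\widetilde A$ exists. So if one of these nearby discs lifts, they all do. Constant discs lift. Therefore every $A\in\M^*$ lifts, and $\widetilde A$ depends continuously on $A$.

Fix $(q,x,r)$ with $r<1$. The discs $A_{q,x,s,r}$, $s\in\mathcal B$, all send $r$ to $\psi(q)+(1-r)x$. They form a manifold with tangent spaces $\{V\in T_A:V(r)=0\}$, and all boundary evaluations are submersions on it. To see this, take $V\in T_A$ with $V(0)=0$ and $V(\tau)$ prescribed, and multiply it by
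$$(\zeta-r)(1-r\zeta)/\zeta,$$
which is positive on $b\Delta$. By Lemma 1.3, the set of $s$ with $A_{q,x,s,r}\in\M^*$ is nonempty and connected. The fibers of $\X$ are discrete, so the germ $\widetilde A_{q,x,s,r}(r)$ is the same for all these $s$.

This germ is continuous in $(q,x,r)$, because $\M^*$ is open. It depends only on $q$ and $(1-r)x$, because the pairs $(x,r)$ with a given value of $(1-r)x$ form a connected set. We obtain a lift over $\Omega=\{\psi(q)+x:q\in U',\ x\in C\}$.

It remains to match this lift with $F$. Let $q\in U'\setminus E$, and represent $F(\psi(q))$ on a neighborhood whose intersection with $\Omega$ is connected. By density, $\M^*$ contains discs $A_{q',x,s,1}$ with $q'$ arbitrarily close to $q$. For these, $\widetilde A_{q',x,s,r}(r)\to F(\psi(q'))$ as $r\to1$. So the two lifts agree at a point of that intersection, hence on all of it. \eop

\step{Step four: Propagation.} Call $p$ {\it good} if $(*)$ holds for some $U\ni p$, $C$ and $\N$, with $\N$ a convex open neighborhood of $0$. Good points form an open set. We use goodness in the following form. Let $x\in C$, and let $\chi$ be a cutoff function with $0\le\chi\le1$ and compact support in $U$. For $\psi\in\N$:
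\begin{equation}
\begin{minipage}{0.85\textwidth}
a lift over $\psi(M\setminus E)$ induces a lift over $(\psi+\chi x)(M\setminus E')$, where $E'=E\cap\{\chi=0\}$. Above $q\notin E$ it is obtained by continuation along the segment from $\psi(q)$ to $\psi(q)+\chi(q)x$.
\end{minipage}\tag{$**$}
\end{equation}

\stat{4.3. Lemma.} {\it Under {\rm(H)}, every point of $M$ is good.}

\pf Minimal points are good by Tumanov's theorem, Lemma 4.1 and Proposition 4.2. So let $n=1$, and suppose that $p$ is not good. Then $p$ is not minimal, so it lies on a germ of complex hypersurface $S\subset M$. We claim that no point of $S$ near $p$ is good. A CR curve through $p$ stays in $S$ for a while, by uniqueness for ordinary differential equations. The claim therefore shows that the closed set of points which are not good is a union of orbits. It is not all of $M$, which has minimal points, so it is empty.

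To prove the claim, write $S$ as a graph $z=h(w)$, and suppose that $q=(w_1,h(w_1))$ is good and very close to $p$. The disc $A_0=(A_w,h(A_w))$, with $A_w=(1-\zeta)w_1/2$, passes through $p$ at $1$ and through $q$ at $-1$. Let $\psi_0=\chi x$ be as in $(**)$ for the point $q$, with $x\ne0$ small, $\chi(q)=1$, and $\chi=0$ near $p$. Let $A\in\M_{\psi_0}$ be the disc with the same component $A_w$ and with $A(1)=p$.

This disc has defect zero. Otherwise some $A^*=c\,\partial\rho_{\psi_0}(A)\not\equiv0$ is holomorphic. The holomorphic function $\zeta\langle A^*,A'\rangle$ is real on $b\Delta$ and vanishes at $0$, so it is zero. As $c$ vanishes on no arc, $A(b\Delta)$ is a CR curve of $M_{\psi_0}$. Near $p$ it therefore lies in $S$. Then $A_z=h(A_w)$ on an arc, so $A=A_0$. This is impossible, since $q\notin M_{\psi_0}$.

By Lemma 4.1, Proposition 4.2 applies to $\psi_0$ and $A(\zeta^2)$. For small $\psi$, a lift over $\psi(M\setminus E)$ induces one over $(\psi+\psi_0)(M\setminus E)$ by $(**)$, and the two coincide near $p$. Proposition 4.2 extends the latter to a wedge at $p$. So $p$ is good, a contradiction. \eop

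\step{Step five: Gluing.} Cover $M$ by a locally finite family of relatively compact sets $U_j$, with data $C_j$ and $\N_j$ satisfying $(*)$ and $0\in\N_j$. Let $(\chi_j)$ be a subordinate partition of unity. Truncate the cones so that, for each $j$, every sum of terms $\chi_ix_i$, with $x_i\in C_i$ and distinct indices $i$ such that $U_i\cap U_j\ne\emptyset$, lies in $\frac12\N_j$. This puts finitely many conditions on each cone. Let $\W_0$ be the wedge with fibers
$$(\W_0)_q=\sum_j\chi_j(q)\,C_j.$$
It depends only on $M$.

Let $E$ and $\W_1$ be given. Let $\Psi$ be the convex set of sections which vanish on $E$ and take values in $\W_1$ elsewhere. It contains arbitrarily small sections: multiply a section of $\W_1$ by a small positive function which decays fast enough at $E$. Put $J(q)=\{j:q\in\operatorname{supp}\chi_j\}$, and let $\W_q$ be the set of points
\begin{equation}
\psi(q)+\sum_{j\in J(q)}\chi_j(q)x_j,\qquad\psi\in\Psi\cap\bigcap_{j\in J(q)}\tfrac12\N_j,\quad x_j\in C_j.\tag{1}
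\end{equation}
Since $J(q')\subset J(q)$ for $q'$ near $q$, these are the fibers of a wedge $\W$ over $M$. Taking $\psi$ small shows that $\W\supset\W_0$. Taking the $x_j$ small shows that $\W\cap\W_1$ is a wedge over $M\setminus E$.

Let $F_1$ be meromorphic, or holomorphic, on $\W_1$. Fix $q$ and parameters as in (1). Start from the lift $F_1$ over $\psi(M\setminus E)$, and apply $(**)$ for each $j\in J(q)$ in increasing order. This is allowed, because each partial sum belongs to the next $\N_j$. Some $\chi_j(q)$ is positive, so we end with a lift over the graph of $\psi+\sum\chi_jx_j$ above a full neighborhood of $q$.

If $q\notin E$, its germ at the point (1) is the continuation of $F_1$ along the broken line in $\nu_q$ through the partial sums. Continuation depends continuously on the path, and the parameters with a given endpoint form a convex set. So the germ depends only on the endpoint, and does so continuously. This defines $F$ on $\W\setminus\pi^{-1}(E)$. For small $x_j$ the broken line stays in $\W_1$. Hence $F=F_1$ on $\W\cap\W_1$, whose fibers are connected.

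If $q\in E$, represent the germ obtained at the point (1) on a small connected product neighborhood $O\subset\W$. It agrees with $F$ at the nearby points of the graph which are not above $E$. By Lemma 1.3, $O\setminus\pi^{-1}(E)$ is connected and dense in $O$, so this germ extends $F$ to $O$. Thus $F$ extends to all of $\W$. This proves Theorem 3.2, and with it Theorem 3.1. \eop

\end{document}
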